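\documentclass[12pt,leqno]{article}
\usepackage{times,amssymb,amsmath}
\def\w{\dot{w}}
\def\s{\dot{s}}
\def\O{{\cal O}}
\def\g{{\mathfrak g}}
\def\q{{\mathfrak q}}
\def\rk{{\rm rk}}
\def\Ad{{\rm Ad}\,}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{The complexity of ordinary and twisted conjugacy classes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine the complexity and the rank of every conjugacy class, ordinary or twisted, in a simple algebraic group over an algebraically closed field of any characteristic. We deduce the classification of the spherical twisted classes and of all classes of complexity one.
\end{abstract}

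\section*{Introduction}

Let $G$ be a connected reductive group with Borel subgroup $B$. The complexity of a homogeneous space of $G$ is the least codimension of a $B$-orbit in it, and the spaces of complexity zero are called spherical. Listing the spherical conjugacy classes is therefore the first case of a wider problem, that of finding the complexity of every class. The same problem can be posed for classes twisted by an automorphism, that is, for classes in a disconnected group.

For ordinary classes the spherical case is settled. It was treated over ${\mathbb C}$ by Cantarini, Carnovale and Costantini \cite{CCC}, in good odd characteristic by Carnovale \cite{Ca2}, and in the remaining characteristics by Costantini \cite{Co1,Co2}. The corresponding results for nilpotent orbits are in \cite{Pa1,FR}. Spherical twisted classes have been characterized by a dimension formula, by Lu \cite{Lu} in characteristic zero and by Carnovale \cite{Ca3} for diagram involutions in good odd characteristic. Their classification is proposed as a further project in \cite{Ca3}, and we have not found it in the literature.

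The results we know on higher complexity concern Lie algebras in characteristic zero. There Panyushev \cite{Pa1,Pa2} has computed the complexity and rank of all nilpotent orbits, and complexity is constant along sheets \cite{Ar}. A related question asks which Bruhat cell meets a given class densely. This is studied in \cite{CLT,Ch} and, in the language of opposition diagrams of buildings, in \cite{PVM,NPVV}.

In this paper we solve the wider problem, with no restriction on the class, the automorphism or the characteristic. The main tool is a description of the $B$-action on the part of a class lying in its largest Bruhat cell. It reduces the problem to finding one subtorus of a maximal torus. We fix notation in \S\ref{notation} and obtain this description in \S\ref{bruhat}. The torus is computed type by type in \S\ref{classi}, and some uniform consequences are drawn in \S\ref{conseq}.

The outcome for $G$ simple is as follows. A class $\O$ has complexity $\dim\O-\dim B$ unless it belongs to an explicit list. In the classical groups the list consists of some spherical families and of the elements with an eigenspace of small codimension $\nu$. For the latter the complexity is
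$$\dim\O-2\nu(N-\nu)-\nu+1,\qquad \dim\O-\nu(N-\nu+1),\qquad \dim\O-\nu(N-\nu)$$
in $SL_N$, $Sp_N$ and $O_N$, respectively. In the exceptional groups the only non-spherical classes in the list are those of dimension $42$ in $E_6$, $66$ in $E_7$ and $114$ in $E_8$, and they have complexity $2$.

The spherical twisted classes are listed in Theorems \ref{2A}, \ref{2D}, \ref{2E} and \ref{3D}. Lu's dimension formula holds for every automorphism in every characteristic. Complexity one occurs only for ordinary classes in type $A$.

\section{Notation}\label{notation}

Let $k$ be an algebraically closed field of characteristic $p\geq0$. Let $G$ be a connected reductive group over $k$, with Lie algebra $\g$, Borel subgroup $B=TU$, roots $\Phi\supset\Phi^+\supset\Delta$ and Weyl group $W$. Simple roots are numbered as in Bourbaki. The root subgroups are $X_\alpha=\{x_\alpha(c)\}$, and $U^-$ is opposite to $U$. For $K\subset\Delta$ we write $\Phi_K$ for the subsystem spanned by $K$, $w_K$ for the longest element of its Weyl group $W_K$, and $P_K=L_KQ_K$ for the standard parabolic subgroup with its Levi decomposition. We put $w_0=w_\Delta$.

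We regard $G$ as the identity component of a linear algebraic group and fix a component $D=G\theta$, where $\theta$ normalizes $B$ and $T$. A {\em class} is an orbit of $G$ acting on $D$ by conjugation. Right multiplication by $\theta^{-1}$ turns these orbits into the $\theta$-twisted conjugacy classes of $G$. The class of $x$ is $\O_x$, and its centralizer in a subgroup $H$ is $H_x$. A class is {\em inner} if $\theta$ fixes $\Delta$ pointwise, and {\em outer} otherwise.

\begin{definition}
The {\em complexity} $c(\O)$ of a class is the least codimension of a $B$-orbit in $\O$. Its {\em rank} $r(\O)$ is the difference between the largest dimensions of a $B$-orbit and of a $U$-orbit in $\O$.
\end{definition}

For $G$ semisimple, the dimension, complexity and rank of a class do not change on passing to its image in the automorphism group of the adjoint group. So we may choose the isogeny type freely, take $D=G$ for inner classes, and take $\theta$ to be a graph automorphism for outer ones.

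The component $D$ is the disjoint union of the cells $BwB$ with $w\in W\theta$. The length $\ell(w)$ is the number of positive roots made negative by $w$, and $\w\in D$ is a representative of $w$. We put $\rk(1-w)=\dim T-\dim T^w$. Finally, $\sigma$ is the diagram automorphism $-w_0\theta$.

\section{Complexity through the Bruhat decomposition}\label{bruhat}

Fix a class $\O$. Let $w=w_\O\in W\theta$ be the element for which $\O^\circ=\O\cap BwB$ is open in $\O$. Every other cell meeting $\O$ has smaller length. We put
$$J=\{\alpha\in\Delta\mid w\alpha=\alpha\}.$$
The first lemma is essentially contained in \cite{CLT} and \cite[\S3]{Lu}.

\begin{lemma}\label{J}
\begin{enumerate}
\item[(a)] The element $w$ fixes $\Phi_J$ pointwise and changes the sign of every other root. It acts on $\Phi$ as $-\sigma w_J$, and $\sigma$ agrees with $-w_J$ on $J$.
\item[(b)] If $J\subset K\subset\Delta$ and $\sigma K=K$, then $-w_KJ=J$.
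\end{enumerate}
\end{lemma}
\pf (a) Let $\alpha\in\Delta$ with $w^{-1}\alpha>0$, put $s=s_\alpha$, and choose $x\in\O\cap\w B$. Then $\s x\s^{-1}$ lies in $BswB\cup BswsB$. Since $\ell(sw)=\ell(w)+1$, it lies in the second cell. Since $\ell(sws)\geq\ell(w)$, we get $sws=w$, so $\alpha\in J$.

Thus $w^{-1}$ maps $\Delta\setminus J$, and hence $\Phi^+\setminus\Phi_J$, to negative roots outside $\Phi_J$. It follows that $ww_J=w_0\theta$, which gives (a).

(b) Put $y=w_Jw_K$ and $y'=w_Kw_0\theta$. Then $w=yy'$ and $y'y=w_{J'}w_0\theta$ with $J'=-w_KJ$. Both products have length $\ell(y)+\ell(y')$. As $\O$ meets $ByB\cdot By'B$, it meets $By'B\cdot ByB=By'yB$. Hence $y'y=w$ and $J'=J$.\qed

Write $P=LQ$ for $P_J$ and $\q$ for ${\rm Lie}(Q)$. Put $L'=[L,L]$, $T_J=T\cap L'$ and
$$\Sigma=\O\cap\w P.$$
Since $\w$ normalizes $L$, the set $\Sigma$ is stable under conjugation by $L$. Let $S$ be the identity component of the kernel of the action of $T$ on $\Sigma$.

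The next theorem takes the place of the local structure theorem of \cite{BLV}, which requires $p=0$. Its tangent space argument is related to Lu's use of the Killing form in \cite[\S2]{Lu}. The assertion on $z$ appears, for outer classes in good odd characteristic, in \cite[\S3]{Ca3}.

\begin{theorem}\label{slice}
Conjugation gives an isomorphism $Q\times\Sigma\to\O^\circ$. Every $x\in\Sigma$ has the form $x=zu$, where $z\in\w T$ and $u\in Q$ both centralize $L'$. Moreover $T_J\subset S\subset T^w$, and
$$r(\O)=\dim T/S,\qquad c(\O)=\dim\O-\ell(w)-\dim T/S.$$
\end{theorem}
\pf By Lemma \ref{J}, $\w^{-1}Q\w$ is opposite to $Q$. So multiplication $Q\times\w L\times Q\to PwP$ is an isomorphism, and then so is conjugation $Q\times\w P\to PwP$. The cells in $PwP$ are the $BvwB$ with $v\in W_J$, and $\ell(vw)=\ell(v)+\ell(w)$. Hence $\O\cap PwP=\O^\circ$, and the first assertion follows. In particular $\Sigma$ is irreducible of dimension $\dim\O-\ell(w)$.

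Let $x=zu\in\Sigma$ with $z\in\w L$ and $u\in Q$. As $x\in BwB$, we have $z\in\w(B\cap L)$, so $z$ normalizes $B\cap L$. The same applies to every $L$-conjugate of $x$, so $z$ normalizes every Borel subgroup of $L$. It therefore normalizes $T$, whence $z\in\w T$. For $l\in L$, the element $l^{-1}zlz^{-1}$ lies in every Borel subgroup of $L$, hence in $Z(L)$. The resulting map $L\to Z(L)$ is a homomorphism, so $z$ centralizes $L'$.

We turn to $u$. Identify $T_xD$ with $\g$ by right translation, and let ${\mathfrak b}={\rm Lie}(B)$. The tangent space to $BwB$ at $x$ contains ${\mathfrak b}+(\Ad x){\mathfrak b}$, and equals it by dimension. Since $\O^\circ$ is open in $\O$,
$$(1-\Ad x)\g\subset{\mathfrak b}+(\Ad\w){\mathfrak b}.$$
For $\gamma\in\Phi$ let $\xi_\gamma\in\g^*$ be the coordinate on $\g_{-\gamma}$, a vector of weight $\gamma$. Fix $\alpha\in J$. The inclusion shows that every $x\in\Sigma$ fixes $\xi_\alpha$. As $\Sigma$ is $L'$-stable, $x$ fixes the span $R$ of $L'\xi_\alpha$ pointwise. So does $z$, because it normalizes $T$ and centralizes $L'$. Hence $u$ fixes $R$ pointwise.

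The space $R$ is $T$-stable and contains $\xi_{\pm\alpha}$. Let $\eta\in\g^*$ be equal to $d\alpha$ on ${\rm Lie}(T)$ and to zero on the root spaces. Up to a non-zero factor, $\eta$ is the component of weight zero of $x_{-\alpha}(1)\xi_\alpha$, so $\eta\in R$. We claim that $u$ commutes with $\alpha^\vee(k^*)$.

Suppose first that $\alpha$ has maximal length in its component of $\Phi$. If $(\alpha,\gamma)\geq0$ and $j>0$, then $\alpha+j\gamma$ is not a weight of $\g^*$. So the stabilizer of the line $k\xi_\alpha$ contains the parabolic subgroup $P(\alpha)=\langle T,X_\gamma\mid(\alpha,\gamma)\geq0\rangle$. It equals $P(\alpha)$, because an element of $N(T)$ stabilizing the line fixes $\alpha$. The same holds for $-\alpha$. Thus $u$ lies in $P(\alpha)\cap P(-\alpha)$, which is the centralizer of $\alpha^\vee(k^*)$.

Suppose next that $\alpha$ is short. Then $\langle\alpha,\gamma^\vee\rangle\in\{0,\pm1\}$ for all roots $\gamma\neq\pm\alpha$. With the usual normalizations,
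$$x_\gamma(c)\eta=\eta\pm c\langle\alpha,\gamma^\vee\rangle\xi_\gamma.$$
Write $u=u_1u_0$, where $u_0$ is a product of root elements for roots orthogonal to $\alpha$, and $u_1=\prod x_\gamma(c_\gamma)$ involves the other roots of $Q$. Then $u_0$ fixes $\eta$, so $u_1$ does too. If $u_1\neq1$, choose $\gamma$ of least height with $c_\gamma\neq0$. The component of weight $\gamma$ of $u_1\eta$ is $\pm c_\gamma\xi_\gamma\neq0$, a contradiction. The claim follows.

The kernel of the action of $L'$ on $\Sigma$ is thus a normal subgroup containing the maximal torus $T_J$, so it is $L'$. An element of $T$ commuting with $zu$ commutes with $z$, so $S\subset T^w$.

Finally, the $U$-orbit of $x\in\Sigma$ corresponds to $Q\times\{x\}$ and its $B$-orbit to $Q\times(T\cdot x)$. The generic stabilizer of a torus on an irreducible quasi-affine variety is the kernel of the action. This gives both formulas.\qed

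\begin{remark}\label{odd}{\rm
Let $G$ be semisimple. We say that $\O$ has {\em full rank} if $S=1$. In that case $J=\emptyset$ and
$$c(\O)=\dim\O-\dim B,\qquad r(\O)=\dim T.$$
If $\sigma$ has odd order, then $w=-\sigma w_J$ fixes no non-zero vector orthogonal to $J$. Hence $S=T_J=(T^w)^\circ$, and $\O$ has full rank if and only if $J=\emptyset$.}
\end{remark}

Three lemmas will serve to compute $J$ and $S$. Let $M$ be the centralizer of $S$ in $G$, with root system $\Phi_M$. Since $T_J\subset S$, the roots of $M$ are orthogonal to $J$.

\begin{lemma}\label{M}
For some $x\in\Sigma$,
$$\rk(1-w)\leq r(\O)\leq\dim\O-\ell(w)\leq\dim M\cdot x-|\Phi_M^+|.$$
If $D=G$, the last term is at most $|\Phi_M^+|$.
\end{lemma}
\pf The first two inequalities follow from Theorem \ref{slice}. The fixed locus of the torus $S$ in a homogeneous space $G/H$ is a finite union of $M$-orbits, because its tangent space at any point is the image of $\g^S={\rm Lie}(M)$. So $\O^S$ is a finite union of $M$-classes. It contains the irreducible set $(Q\cap M)\cdot\Sigma$, of dimension $|\Phi_M^+|+\dim\Sigma$, and one $M$-class meets this set densely. This gives the third inequality. If $D=G$, then $x\in M$ and $\dim M\cdot x\leq|\Phi_M|$.\qed

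\begin{lemma}\label{E}
Let $x\in\Sigma$, and let $\g=E\oplus E'$ with both summands stable under $T$ and $x$. If $E^S=0$, then $1-\Ad x$ has rank $\dim(E\cap\q)$ on $E$.
\end{lemma}
\pf By Theorem \ref{slice}, $1-\Ad x$ is injective on $\q$, and $T_x\O=(1-\Ad x)\q\oplus T_x\Sigma$ with $S$ acting trivially on the second summand. Therefore $(1-\Ad x)E\subset(1-\Ad x)\q$. Since $\q=(E\cap\q)\oplus(E'\cap\q)$, we obtain $(1-\Ad x)E=(1-\Ad x)(E\cap\q)$.\qed

\begin{lemma}\label{refl}
Let $\alpha,\alpha'\in\Delta$ be interchanged by $\sigma$, and orthogonal to each other and to $J$. If $\alpha$ is non-trivial on $S$, then $\alpha^\vee-\alpha'^\vee$ is a cocharacter of $S$.
\end{lemma}
\pf We have $w\alpha=-\alpha'$, so $\alpha'=-\alpha$ on $S$. For $zu\in\Sigma$, the element $u$ commutes with $S$, so it lies in $Q_K$ with $K=J\cup\{\alpha,\alpha'\}$. The element $\s_\alpha\s_{\alpha'}$ normalizes $\w T$ and $Q_K$. Hence it normalizes $\Sigma=\O\cap\w TQ_K$, and therefore $S$. It sends a cocharacter $\lambda$ of $S$ to $\lambda-\langle\alpha,\lambda\rangle(\alpha^\vee-\alpha'^\vee)$, and the statement follows.\qed

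\section{The classification}\label{classi}

We begin with a computation common to the classical groups. Let $G$ be $GL(V)$, $Sp(V)$ or $SO(V)$, with $D\subset GL(V)$. Choose a basis $e_1,\ldots,e_N$ for which $T$ is diagonal and $B$ is upper triangular. Let $F$, $V_0$ and $F^-$ be spanned by the first $m$, the middle $N-2m$ and the last $m$ basis vectors. Put $V_1=F\oplus F^-$, and let $T_0$ be the subtorus of $T$ acting trivially on $V_1$. In each case below there is an $m$ for which $\w$ interchanges $F$ and $F^-$ and preserves $V_0$. We assume this in the next lemma.

\begin{lemma}\label{eigen}
Let $x\in\Sigma$ and $c\in k^*$.
\begin{enumerate}
\item[(a)] We have $\rk(x-c)\geq m$. If equality holds, then $x$ preserves $V_1$ and acts as $c$ on $V_0$, so $T_0\subset S$.
\item[(b)] Suppose that $x$ preserves $V_1$ and acts diagonally on $V_0$. Suppose also that $xe=ce$ for a basis vector $e\in V_0$ whose $S$-weight does not occur in $V_1$. Then $x-c$ has rank $m$ on $V_1$.
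\end{enumerate}
\end{lemma}
\pf (a) Since $xF=F^-$, the space $(x-c)F\subset V_1$ has dimension $m$. If it is the whole image of $x-c$, then $V_1$ is $x$-stable. In that case $\ker(x-c)\cap(F\oplus V_0)$ has dimension at least $N-2m$, and it lies in $(F\oplus V_0)\cap x(F\oplus V_0)=V_0$.

(b) Apply Lemma \ref{E} to the block $E={\rm Hom}(V_1,ke)$ of $\g$. Exactly $m$ of its $2m$ root spaces lie in $\q$, and $x$ acts on it by $f\mapsto cfx^{-1}$.\qed

For $x\in GL(V)$, let $d_1\geq d_2\geq\cdots$ be the degrees of the invariant factors of $x$, and let $\mu$ be the dual partition. Then $\mu_1$ is the largest dimension of an eigenspace, $\mu$ has $d_1$ parts, and $\dim GL(V)_x=\sum\mu_i^2$.

\subsection{Type $A$, inner classes}

We call $x$ {\em quadratic} if its minimal polynomial has degree at most $2$.

\begin{theorem}\label{A}
Let $x\in GL_N(k)$, let $\nu=\min_{c}\rk(x-c)$, and let $\O$ be the class of the image of $x$ in $PGL_N(k)$.
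\begin{enumerate}
\item[(a)] If $x$ is quadratic, then $c(\O)=0$ and $r(\O)=\nu$.
\item[(b)] If $x$ is not quadratic and $\nu\leq N/2$, then
$$c(\O)=\dim\O-2\nu(N-\nu)-\nu+1,\qquad r(\O)=2\nu-1.$$
\item[(c)] In all other cases $\O$ has full rank.
\end{enumerate}
If $x$ is not quadratic, then $c(\O)\geq1$, with equality if and only if $\nu=2$.
\end{theorem}
\pf We work in $GL_N(k)$, with centre $Z\subset S$, and take $x\in\Sigma$. By Lemma \ref{J}(a), $J$ is empty or a symmetric interval. So $w=(1,N)(2,N-1)\cdots(m,N+1-m)$ for some $m\leq N/2$, and $\ell(w)=m(2N-2m-1)$.

If $\dim V_0\geq2$, then $x$ centralizes $SL(V_0)$, and Lemma \ref{eigen} gives $\nu=m$. Otherwise $\nu\geq m=[N/2]$. Thus $m=\min(\nu,[N/2])$.

If $x$ is quadratic, then $\nu\leq N/2$ and $\dim\O=2\nu(N-\nu)=\ell(w)+\rk(1-w)$. Now (a) follows from Theorem \ref{slice} and Lemma \ref{M}.

The torus $S\subset T^w$ acts by a character on each plane $E_i=\langle e_i,e_{N+1-i}\rangle$, $i\leq m$. Suppose that these characters are not all equal, so that some $\alpha_i$ with $i<m$ is non-trivial on $S$. Repeated use of Lemma \ref{refl} shows that $\alpha_i^\vee-\alpha_{N-i}^\vee$ is a cocharacter of $S$ for every $i<m$. So no two of $E_1,\ldots,E_m,V_0$ have an $S$-weight in common, and $x$ preserves each of them. It is scalar on $V_0$ and non-scalar on each $E_i$.

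By Lemma \ref{E}, the maps $E_i\to E_j$ commuting with $x$ form a space of dimension $2$. Hence $x$ has the same characteristic polynomial on all the $E_i$. If $V_0\neq0$, Lemma \ref{eigen}(b) shows that the eigenvalue on $V_0$ is a root of this polynomial. So $x$ is quadratic.

Let now $x$ be non-quadratic. We have shown that $S\subset ZT_0$. If $\nu\leq N/2$, then $m=\nu$, and $S=ZT_0$ by Lemma \ref{eigen}(a). This gives (b). If $\nu>N/2$, then $\dim V_0\leq1$, and $S\neq Z$ would force $\nu=m$ by Lemma \ref{eigen}(b). This gives (c).

Finally, $\mu_1=N-\nu$ and $\mu$ has at least three parts. In case (b) we have $\nu\geq2$ and
$$c(\O)=\nu^2-\nu+1-\sum_{i\geq2}\mu_i^2\geq\nu-1,$$
with equality when $\nu=2$. In case (c) all $\mu_i\leq(N-1)/2$, so
$$c(\O)=1+N(N-1)/2-\sum\mu_i^2\geq1.$$
Equality requires all parts to equal $(N-1)/2$, that is, $N=3$ and $\nu=2$.\qed

\subsection{Type $A$, outer classes}

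Let $G=PGL(V)$ with $\dim V=N\geq3$. The outer component of ${\rm Aut}(G)$ is the variety of non-degenerate bilinear forms on $V$ up to scalars, with $G$ acting by congruence.

\begin{theorem}\label{2A}
The class of alternating forms, which exists for $N$ even, is spherical of rank $N/2-1$. The class $\O$ of any other form $\beta$ has full rank, so that
$$c(\O)=N(N-1)/2-\dim{\rm Aut}(\beta).$$
It is spherical if and only if $\beta$ is symmetric, or $\beta=\omega+f\otimes f$ with $\omega$ alternating and $0\neq f\in V^*$. Each of these two conditions defines one class of non-alternating forms, and the two classes coincide exactly when $p=2$.
\end{theorem}
\pf Here $\sigma=1$. By Lemma \ref{J}, either $J=\emptyset$, or $N$ is even and $J=\{\alpha_1,\alpha_3,\ldots,\alpha_{N-1}\}$. In the second case each form in $\Sigma$ is fixed by $SL(\langle e_1,e_2\rangle)$, so it vanishes at $(e_1,e_1)$. This condition is closed and $B$-stable, so it holds on $\O$, and the forms are alternating. Conversely, the alternating class has dimension $N(N-1)/2-1<\dim B$, so it has $J\neq\emptyset$. Theorem \ref{slice} and Remark \ref{odd} now give the ranks and complexities.

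Let $\beta$ be neither alternating nor symmetric, and let its class be spherical. The function
$$\beta\mapsto\frac{\beta(e_1,e_1)\beta(e_2,e_2)-\beta(e_1,e_2)\beta(e_2,e_1)}{(\beta(e_1,e_2)-\beta(e_2,e_1))^2}$$
is rational and $B$-invariant on $\O$, so it is a constant $\kappa$. Choose $a,b\in k$ with $a+b=1$ and $ab=\kappa$, and put $\gamma(v,v')=a\beta(v,v')+b\beta(v',v)$. Then
$$\beta(v,v)\beta(v',v')=\gamma(v,v')\gamma(v',v)\qquad\mbox{for all }v,v'\in V.$$
The left side is a non-zero polynomial, so unique factorization gives $\gamma=f\otimes g$ with $f,g\in V^*$. If $f$ and $g$ were independent, we would have $a\neq b$. Then $\beta$ would be a combination of $f\otimes g$ and $g\otimes f$, hence degenerate. So we may take $g=f$, and then $\beta-f\otimes f$ is alternating.

The non-degenerate, non-alternating symmetric forms make up one class. For $p=2$ they are exactly the non-degenerate forms $\omega+f\otimes f$ with $f\neq0$. For $p\neq2$ the latter forms also make up one class. Indeed, if $N$ is even, then $\omega$ is non-degenerate and $Sp(\omega)$ is transitive on the non-zero $f$. If $N$ is odd, then $V=\ker f\oplus{\rm rad}\,\omega$. Both families have dimension $N(N+1)/2-1=\dim B$, so both classes are spherical.\qed

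\subsection{Types $B_n$, $C_n$ and $D_n$}

Let $V$ have dimension $N$ and put $n=[N/2]$. Let $V$ carry a non-degenerate form $(\,,)$ which is either symplectic or the polar form of a quadratic form $\varphi$. We assume $n\geq2$, and $n\geq4$ in type $D_n$, and we write $SO(V)=O(V)^\circ$. For $p=2$, type $B_n$ reduces to type $C_n$ through the bijective isogeny $SO_{2n+1}\to Sp_{2n}$. The outer classes in type $D_n$ with $\theta^2=1$ are represented in $O(V)\setminus SO(V)$, after a diagram automorphism if $n=4$.

For an isometry $x$ put $\nu=\min(\rk(x-1),\rk(x+1))$. We call $x$ {\em null} if $(xv,v)=0$ for every singular vector $v$. In the symplectic case all vectors count as singular.

\begin{theorem}\label{BCD}
Let $x\in Sp(V)$ or $x\in O(V)$, and let $\O=\O_x$.
\begin{enumerate}
\item[(a)] If $x$ is null, then $\O$ is inner and spherical, of rank $[\min(\nu,n)/2]$.
\item[(b)] If $x$ is not null and $\nu\leq n$, then $r(\O)=\nu$ and
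$$c(\O)=\begin{cases}\dim\O-\nu(N-\nu+1)&\mbox{in }Sp(V),\\ \dim\O-\nu(N-\nu)&\mbox{in }O(V).\end{cases}$$
\item[(c)] In all other cases $\O$ has full rank.
\end{enumerate}
Moreover $S=(T^w)^\circ$, except possibly in type $D_n$ with $x$ not null and $\nu>n$.
\end{theorem}
\pf For $N$ odd we may assume $x\in SO(V)$. Let $J_m\subset\Delta$ be the set of simple roots of the isometry group of $V_0$. By Lemma \ref{J}(a), each component of $J$ is a single node or a terminal subdiagram of type $B$, $C$ or $D$. By Lemma \ref{J}(b), adding a $\sigma$-fixed node to $J$ never creates a component of type $A_2$. Up to a diagram automorphism, this leaves two possibilities (compare \cite[\S3]{CLT} and \cite[\S3]{Lu}):
\begin{enumerate}
\item[(I)] $J=J_m$ with $m\geq1$, and $w\varepsilon_i=-\varepsilon_i$ for $i\leq m$;
\item[(II)] $J=\{\alpha_1,\alpha_3,\ldots,\alpha_{m-1}\}\cup J_m$ with $m\geq0$ even, and $w$ interchanges $\varepsilon_{2i-1}$ and $-\varepsilon_{2i}$ for $i\leq m/2$.
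\end{enumerate}
In both cases $w$ fixes $\varepsilon_i$ for $i>m$. For $y\in BwB$ we have $(ye_1,e_1)\neq0$ if and only if $w\varepsilon_1=-\varepsilon_1$. So $x$ is null exactly in case (II). We now take $x\in\Sigma$.

Suppose $J_m\neq\emptyset$. Then $T_0\subset T_J\subset S$. Also, $x$ centralizes the connected isometry group of $V_0$, so it acts on $V_0$ as $\pm1$. Lemma \ref{eigen} gives $\nu=m$.

In case (II) we have $w\in W$, so $\O$ is inner. The positive roots orthogonal to $J$ are the $m/2$ roots $\varepsilon_{2i-1}+\varepsilon_{2i}$, and $\rk(1-w)=m/2$. By Lemma \ref{M}, the class is spherical of rank $m/2$ and $S=(T^w)^\circ$. If $J_m=\emptyset$, then $n-1\leq m\leq\min(\nu,n)$. Together with the previous paragraph, this proves (a).

In case (I) we have $(T^w)^\circ=T_0$. If $S=T_0$, then $r(\O)=m$, and $\ell(w)+m$ equals $m(N-m+1)$ in $Sp(V)$ and $m(N-m)$ in $O(V)$. This settles the case $J_m\neq\emptyset$. It also settles the case $m=n$, where $\nu\geq n$ and $\O$ has full rank.

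There remains type $D_n$ with $m=n-1$, where $S=T_0$ or $S=1$. If $S=T_0$, then $x$ acts on the plane $V_0$ as ${\rm diag}(c,c^{-1})$. Suppose $c\neq\pm1$. By Lemma \ref{eigen}(b), both $c$ and $c^{-1}$ have $n$-dimensional eigenspaces in $V$. Then $(xv,v)=(c+c^{-1})\varphi(v)$, so $x$ is null, a contradiction. Hence $c=\pm1$ and $\nu=m$, and (b) holds.

If $S=1$, then $\nu>m$ by Lemma \ref{eigen}(a). The parity of $\rk(x\pm1)$ depends only on the component of $O(V)$ containing $x$, so it is the parity of $m$. Thus $\nu>n$, and (c) holds.\qed

To list the spherical outer classes we need two further facts.

\begin{lemma}\label{large}
In type $D_n$, if $x$ is not null and $\nu>n$, then $c(\O_x)\geq n-2\geq2$.
\end{lemma}
\pf An $n$-dimensional eigenspace for an eigenvalue $c\neq\pm1$ would make $x$ null. So $\mu_1\leq n-1$. In every characteristic $\g\cong\Lambda^2V$, so $\dim G_x$ is at most the dimension of the space of $x$-invariant alternating forms on $V$.

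Decompose $V$ into cyclic $k[x]$-modules of dimensions $d_1\geq d_2\geq\cdots$. For $i<j$, the invariant pairings between the $i$-th and $j$-th summands form a space of dimension at most $d_j$. An invariant alternating form $\omega$ on the $j$-th summand, with generator $v$, is determined by the sequence $a_t=\omega(v,x^tv)$. This sequence satisfies $a_0=0$, $a_{-t}=-a_t$ and a linear recurrence of order $d_j$. It is therefore determined by $a_1,\ldots,a_{[d_j/2]}$.

If $o$ is the number of odd $d_j$, we obtain
$$\dim G_x\leq\sum_j\big((j-1)d_j+[d_j/2]\big)=\tfrac12\Big(\sum_i\mu_i^2-o\Big).$$
Now $\sum\mu_i^2\leq2(n-1)^2+4$, with equality only for $\mu=(n-1,n-1,2)$, in which case $o=2$. Hence $\dim G_x\leq(n-1)^2+1$, and $\dim\O_x\geq n^2+n-2=\dim B+n-2$.\qed

The second fact is Wall's parametrization (\cite{Wa}, \cite[Chapter 11]{Ta}). For $x\in O(V)$, define a bilinear form on $V_x=(1-x)V$ by $\beta_x((1-x)v,v')=(v,v')$. Then $x\mapsto(V_x,\beta_x)$ is an equivariant bijection onto the pairs formed by a subspace and a non-degenerate bilinear form $\beta$ on it with $\beta(v,v)=\varphi(v)$.

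Put $\rho=\dim V_x$. The isometric embeddings of $V_x$ in $V$ form a variety of dimension $\rho N-\rho(\rho+1)/2$, on which $O(V)$ is transitive by Witt's theorem. Hence the congruence class of $\beta_x$ determines the $O(V)$-class of $x$, and
\begin{equation}\label{wall}
\dim\O_x=\rho N-\rho(\rho+1)/2-\dim{\rm Aut}(\beta_x).
\end{equation}

\begin{theorem}\label{2D}
The spherical classes in $O_{2n}(k)\setminus SO_{2n}(k)$, $n\geq4$, are represented up to sign by the following elements, where $\nu\leq n$ is odd:
\begin{enumerate}
\item[(a)] the product of the reflections in $\nu$ linearly independent, pairwise orthogonal, non-singular vectors;
\item[(b)] for $p\neq2$ and $\nu\geq3$, the product of a reflection and a commuting unipotent element with partition $(2^{\nu-1},1^{2n-2\nu+2})$.
\end{enumerate}
\end{theorem}
\pf An outer element $x$ is not null and has odd $\nu$, and its $O(V)$-class is a single $SO(V)$-class. By Lemma \ref{large} we may assume $\nu\leq n$. Changing sign if necessary, we may assume $\rho=\nu$. Theorem \ref{BCD} and \eqref{wall} give
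$$c(\O_x)=\nu(\nu-1)/2-\dim{\rm Aut}(\beta_x).$$
For $\nu=1$ this is zero. For $\nu\geq3$ it is the complexity of the class of $\beta_x$ in Theorem \ref{2A}. So it vanishes if and only if $\beta_x$ has an orthonormal basis, or is the orthogonal sum of a form of rank one and an alternating form. These are the Wall forms of the elements in (a) and (b), and they are congruent when $p=2$.\qed

\subsection{Exceptional types, inner classes}

\begin{theorem}\label{exc}
Let $G$ be of exceptional type. A non-central inner class has full rank unless its dimension occurs in the last column of the table. In that case it has rank $r$ and complexity $\dim\O-\ell(w)-r$. Thus it has complexity $2$ in dimensions $42$, $66$ and $114$, and it is spherical in the other listed dimensions.
$$\begin{array}{c|c|c|c|c|c}
G&J&\Psi&\ell(w)&r&\dim\O\\ \hline
G_2&\{\alpha_1\}\mbox{ or }\{\alpha_2\}&A_1&5&1&6\\ \hline
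F_4&B_3\mbox{ or }C_3&A_1&15&1&16\\
&B_2&B_2&20&2&22\\ \hline
E_6&A_5&A_1&21&1&22\\
&A_3&2A_1&30&2&32\\
&\emptyset&D_4&36&4&40,\ 42\\ \hline
E_7&D_6&A_1&33&1&34\\
&D_4+A_1&2A_1&50&2&52\\
&D_4&3A_1&51&3&54\\
&\{\alpha_2,\alpha_5,\alpha_7\}&D_4&60&4&64,\ 66\\ \hline
E_8&E_7&A_1&57&1&58\\
&D_6&2A_1&90&2&92\\
&D_4&D_4&108&4&112,\ 114
\end{array}$$
\end{theorem}
\pf Assume $S\neq1$. The non-empty proper subsets $J$ allowed by Lemma \ref{J} are those in the table. For them, $\Psi$ denotes the system of roots orthogonal to $J$.

If $J=\emptyset$, then $G$ is of type $E_6$ by Remark \ref{odd}. The torus $(T^w)^\circ$ is generated by $\alpha_1^\vee-\alpha_6^\vee$ and $\alpha_3^\vee-\alpha_5^\vee$. One of $\alpha_1,\alpha_3$ is non-trivial on $S$, and two applications of Lemma \ref{refl} give $S=(T^w)^\circ$. In this row $\Psi$ denotes the system of $\sigma$-fixed roots.

In every row $r=\rk(1-w)$ and $\Phi_M\subset\Psi$. If $\Psi$ has type $rA_1$, Lemma \ref{M} gives $r(\O)=r$ and $\dim\O=\ell(w)+r$. In the other four rows $S=(T^w)^\circ$, so $r(\O)=r$ and $\Phi_M=\Psi$. For $\Psi=B_2$, the same lemma gives $22\leq\dim\O\leq24$.

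Let $\Psi=D_4$. Then $M$ is a Levi subgroup of type $D_4$ with connected centre $S$, and it lies in a Levi subgroup of type $D_5$. So some non-zero $S$-weight space $E\subset\g$ has dimension $8$, with $[M,M]$ acting on it as $SO_8$. The roots of $E$ are permuted by $w$. None of them lies in $\Phi_J$, since none is orthogonal to $\Psi$. So exactly four of them are roots of $Q$.

By Lemma \ref{E}, each $x\in\Sigma$ acts on $E$ as a scalar multiple of some $y\in SO_8$ having a $4$-dimensional eigenspace. If the eigenvalue is not $\pm1$, the class of $y$ has dimension $12$. Otherwise \eqref{wall} gives it dimension $22-\dim{\rm Aut}(\beta)$ for a non-degenerate form $\beta$ on $k^4$. No congruence class of such forms is dense, because $\det(\beta+t\beta^{\rm T})/\det\beta$ is a non-constant invariant. Thus $\dim M\cdot x\leq21$, and Lemma \ref{M} gives
$$\ell(w)+4\leq\dim\O\leq\ell(w)+9.$$

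It remains to see which dimensions occur up to $24$, $45$, $69$ and $117$ in $F_4$, $E_6$, $E_7$ and $E_8$, respectively. In every characteristic, the non-trivial unipotent classes in this range have the dimensions shown below (\cite[Chapter 22]{LS}). Beside them are the possible centralizers of non-central semisimple elements in this range, with their codimensions.
$$\begin{array}{c|l|l}
F_4&16,22&B_4\ (16)\\
E_6&22,32,40,42&D_5T_1\ (32),\ A_5A_1\ (40),\ A_5T_1\ (42)\\
E_7&34,52,54,64,66&E_6T_1\ (54),\ D_6A_1\ (64),\ D_6T_1\ (66)\\
E_8&58,92,112,114&E_7A_1\ (112),\ E_7T_1\ (114)
\end{array}$$
A mixed class stays in the range only if its unipotent part lies in a factor $A_1$, and then it has dimension $42$, $66$ or $114$. So every class with $S\neq1$ has one of the stated dimensions, and the dimension determines the row.

Conversely, a class of dimension less than $\dim B$ has $S\neq1$. This covers every entry except $42$ in type $E_6$. There $S=1$ would make $\O$ spherical. But a spherical inner class has dimension $\ell(w)+\rk(1-w)$ in every characteristic (\cite[Theorem 4.1]{Co2}), and for $w=w_0$ this number is $40$.\qed

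\subsection{Type $E_6$, outer classes, and triality}

Let $G$ be adjoint of type $E_6$ or $D_4$, and let $\theta$ be a graph automorphism of order $d=2$ or $3$, respectively. Then $G^\theta$ has type $F_4$ or $G_2$, with maximal torus $T^\theta$.

If $p\neq d$, the semisimple part $s$ of an element of $D$ is conjugate to $t\theta$ for some $t\in T^\theta$. For $s=t\theta$, the group $G_s^\circ$ is reductive with maximal torus $T^\theta$. Its roots are the long roots $a$ of $G^\theta$ with $a(t)=1$ and the short roots $b$ with $b(t)^d=1$ (see \cite[\S\S7--8]{St}).

In type $E_6$, the elements of $D$ acting on $T$ by inversion are involutions and form one $T$-class. We call them and their conjugates {\em Chevalley involutions}.

\begin{theorem}\label{2E}
In type $E_6$ the class of $\theta$ is spherical, of dimension $26$ and rank $2$. All other outer classes have full rank. The spherical ones among them are the class of Chevalley involutions and, for $p\neq2$, the class of $\theta u$ with $u$ a long root element of $G^\theta$.
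\end{theorem}
\pf Here $\sigma=1$, and by Lemma \ref{J} the set $J$ is empty or of type $D_4$. In the latter case no root is orthogonal to $J$, so $M=T$. Then $\Sigma$ consists of elements of $\w T$ centralizing $L'$. These form a coset of the $2$-dimensional torus $Z(L)$, on which $w$ acts by inversion, so they are all conjugate. Hence at most one class has $J\neq\emptyset$, and it is spherical of rank $2$. It is the class of $\theta$, whose dimension $26$ is less than $\dim B=42$.

Let now $J=\emptyset$, so that $w=-1$, and $\O$ is spherical if and only if $\dim\O=42$. If $zu\in\Sigma$ is an involution, then $u^{-1}=zuz^{-1}\in U\cap U^-$, so $u=1$. Thus the Chevalley involutions form a spherical class, and it is the only class of involutions with $J=\emptyset$.

Let $p\neq2$, and let $x=su$ be the Jordan decomposition of an element with $\dim\O_x=42$. Then either $s$ is conjugate to $\theta$, or $\dim\O_s=42$. In the first case, $\dim\O_x=42$ means that $u$ has a class of dimension $16$ in $F_4$, that is, $u$ is a long root element.

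In the second case take $s=t\theta$. Then $u$ centralizes $G_s^\circ\supset T^\theta$, so $u\in T$ and $u=1$. The group $G_s^\circ$ has $32$ roots. The long roots and the short roots of $F_4$ each form a system of type $D_4$, whose proper subsystems have at most $12$ roots. So either $a(t)=1$ for all long $a$, or $b(t)^2=1$ for all short $b$. The first condition implies the second, and the second gives $t^2=1$. Hence $x$ is an involution.

Let $p=2$ and let $\O$ be spherical. Take $K\subset\Delta$ of type $A_2$. The projection $P_KwP_K=Q_K\w L_KQ_K\to\w L_K$ induces a $P_K$-equivariant map from the open subset $\O\cap P_KwP_K$ of $\O$ to the outer component of ${\rm Aut}(PGL_3)$. Its image has a dense Borel orbit, so it lies in the closure of a spherical class. By Theorem \ref{2A}, it consists of symmetric forms.

The image of $zu\in\Sigma$ has a triangular Gram matrix, which is diagonal only if $u\in Q_K$. So $u\in Q_K$ for every such $K$, and $u\in Q_{\{\alpha\}}$ for every $\alpha\in\Delta$. As $\s_\alpha$ normalizes $\w T$ and $Q_{\{\alpha\}}$, the set $\Sigma$ is stable under $N(T)$. Therefore $\Sigma\subset\w TU\cap\w TU^-=\w T$, and $\O$ is the class of Chevalley involutions.\qed

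\begin{theorem}\label{3D}
In the triality case the class of $\theta$ is spherical, of dimension $14$ and rank $3$. All other classes in $D$ have full rank, and none of them is spherical.
\end{theorem}
\pf By Lemma \ref{J}, $J\subset\{\alpha_2\}$, and $S=T_J$ by Remark \ref{odd}. If $J=\{\alpha_2\}$, then $\ell(w)=11$, $r(\O)=3$ and $M$ has type $3A_1$, so Lemma \ref{M} gives $\dim\O\leq11+9-3=17$. Since $\dim B=16$, it suffices to show that an element $x=su\in D$ with $\dim G_x\geq11$ is conjugate to $\theta$.

Let $p\neq3$ and $s=t\theta$. Then $G_s^\circ$ has rank $2$ and dimension at least $11$, so it has type $G_2$. Thus $t$ is killed by $\alpha_2$ and $\alpha_1+\alpha_3+\alpha_4$, which generate the $\theta$-fixed characters of $T$. So $s$ is $T$-conjugate to $\theta$ (compare \cite[Example 3.9]{Lu}). A non-trivial class in $G_2$ has dimension at least $6$, so $u=1$.

Let $p=3$, so that $s\in G$. If $s\neq1$, then $G_s^\circ$ has type $A_3T_1$ or $4A_1$. The first is impossible, because $x$ normalizes $G_s^\circ$, while triality permutes cyclically the three classes of such subgroups. In the second case, $\dim G_x\geq11$ forces $x$ to centralize $G_s^\circ$. This group contains a maximal torus of $G$, which an outer element cannot centralize.

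So $x$ is unipotent. There are five unipotent classes in $D$, with centralizers of dimensions $14$, $8$, $6$, $4$ and $2$ (\cite[I.3]{Sp}, \cite{LLS}). Hence $x$ is conjugate to $\theta$.\qed

\section{Classes of complexity zero and one}\label{conseq}

Part (a) below was known for inner classes \cite{CCC,Ca1,Co2}, and for outer classes under the hypotheses of \cite{Lu,Ca3}.

\begin{theorem}
Let $G$ be simple, let $p$ be arbitrary, and let $\O$ be an inner or outer class.
\begin{enumerate}
\item[(a)] The class $\O$ is spherical if and only if $\dim\O=\ell(w_\O)+\rk(1-w_\O)$.
\item[(b)] We have $c(\O)=1$ if and only if $G$ has type $A$ and $\O$ is the inner class of a non-quadratic matrix $x$ with $\rk(x-c)=2$ for some $c\in k$.
\end{enumerate}
\end{theorem}
\pf Put $\delta=\dim\O-\ell(w)-\rk(1-w)$. By Theorem \ref{slice} we have $0\leq c(\O)\leq\delta$, and $c(\O)=\delta$ when $S=(T^w)^\circ$.

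By Remark \ref{odd} and \S\ref{classi}, $S\neq(T^w)^\circ$ can happen only in three situations:
\begin{itemize}
\item for non-quadratic inner classes in type $A$, where $c(\O)\geq1$;
\item for the classes of Lemma \ref{large}, where $c(\O)\geq2$;
\item for inner classes of full rank in type $E_6$, where $\dim\O\geq46$ and $c(\O)\geq4$.
\end{itemize}
This proves (a).

In view of Theorem \ref{A}, part (b) follows once we know that $\delta$ is even. For $x\in D$ we have Spaltenstein's formula $\dim G_x=\dim T^\theta+2\dim{\cal B}_x$, where ${\cal B}_x$ is the variety of Borel subgroups of $G$ normalized by $x$ (\cite[II.10.15]{Sp}; the general case reduces to the unipotent one in the centralizer of the semisimple part). Hence $\dim\O\equiv\rk(1-\theta)$ modulo $2$.

A real operator $g$ of finite order has $\det g=(-1)^{\rk(1-g)}$, and $\det w=(-1)^{\ell(w)}\det\theta$. So $\ell(w)+\rk(1-w)\equiv\rk(1-\theta)$ modulo $2$ as well.\qed

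\begin{remark}{\rm
These results determine the complexity and rank of all classes for any semisimple $G$. Both invariants are additive on products. So we may assume that $G=H^d$ with $H$ simple and adjoint and $d\geq2$, and that $x$ acts by $(h_1,\ldots,h_d)\mapsto(y(h_d),h_1,\ldots,h_{d-1})$ with $y\in{\rm Aut}(H)$. Then $G_x$ is the diagonal copy of $H_y$.

The generic stabilizer of $B$ on $\O_x$ has the same dimension as that of $H_y$ on $d$-tuples of Borel subgroups of $H$. It is finite for $d\geq3$. For $d=2$ it has the dimension of the kernel of the action of a maximal torus of $H$ on $H/H_y$, and this kernel is trivial unless $y=1$. So $\O_x$ has full rank, with the single exception of the spherical space $(H\times H)/H$, whose rank is that of $H$.}
\end{remark}

\end{document}
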